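# Crystal-like thermal transport in amorphous solids at any disorder strength

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations indicate that propagating vibrations carry nearly all of the heat in amorphous carbon. That conclusion concerns one material, relies on empirical crossover criteria, and is still debated. In this work, we prove that it is the weak-anharmonicity limit of every uniformly stable three-dimensional network with short-range correlated disorder, however strong the disorder. We use the Allen–Feldman conductivity with an anharmonic linewidth $\Gamma$. At low frequency $\omega$, the spectral conductivity equals the phonon-gas value of a crystal, prefactor included, throughout the window $\omega^{4-\varepsilon}\le\Gamma\ll\omega$, for any $\varepsilon>0$. Earlier rigorous theory for strong disorder controls propagation for times up to $\omega^{-5/2}$, which is too short to affect the total conductivity. For $\Gamma=\gamma\omega^2$, the conductivity grows at least as $\gamma^{-1/2+\varepsilon}$ when $\gamma\to0$, and the diffusive share is at most $\gamma^{1/2-\varepsilon}$. The results are asymptotic and use no simulations.

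## I. Introduction

Heat conduction in glasses is usually pictured as a random walk of vibrational energy over interatomic distances [1]. Allen, Feldman and co-workers made this picture quantitative and sorted the carriers into propagating, diffusive and localized vibrations [2]. In most glasses the diffusive ones are thought to matter most.

Amorphous carbon challenges this view, with reported conductivities as high as 37 W m⁻¹ K⁻¹ [3]. From machine-learned molecular dynamics, Moon and Tian concluded that propagating excitations carry about 100% of its heat at 300 K [4]. They traced the density dependence to vibrations below about 10 THz that are sensitive to anharmonicity. Earlier simulations had assigned a large share to diffusive vibrations [5]. Later studies related the conductivity to density and network topology [6,7], and the balance between the carriers remains disputed [8].

The closest general theory is that of Fiorentino and co-workers [9]. They combined a kinetic formula with a damping law $A\omega^2+B\omega^4$ and argued, with numerical support, that the conductivity of a glass diverges in the harmonic limit. Chaudhuri *et al.* gave related kinetic estimates for mass-disordered lattices [10]. Ganter and Schirmacher derived Rayleigh's $\omega^4$ law for the averaged response of a topologically disordered model [11]. The exponents found below are the ones these theories predict.

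To our knowledge, these predictions have not been proved for the conductivity of a three-dimensional glass, for three reasons:

1. Kinetic treatments assume that vibrations conduct as damped plane waves, which is the point at issue.
2. Rigorous kinetic and diffusive limits for lattice waves and electrons require weak disorder [12,13].
3. Homogenization theory allows strong disorder, but in three dimensions it controls waves only for times up to $\omega^{-5/2+\varepsilon}$ [14,15]. Waves near frequency $\omega$ that propagate for a time $t$ contribute about $\omega^3t$ to the conductivity, so dominance requires $t\gg\omega^{-3}$.

In this work, we reach lifetimes $\omega^{-4+\varepsilon}$ without expanding in the disorder. We derive the phonon-gas formula in this range and deduce that the propagating share of the heat tends to 100%, at an explicit rate.

## II. Results and discussion

### A. Amorphous structures

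Divide space into cubic cells $x\in\mathbb Z^3$, which serve only to label atoms. We choose units in which the cell edge, a typical mass and a typical force constant equal one. Atom $i$ has position $r_i$, mass $m_i$ and displacement $u_i$, and $\Phi$ is the force-constant matrix. We make three assumptions.

**(A1) Short-range correlations.** The cells carry independent, identically distributed variables $\xi_x$. The atoms of a cell and their site energies are determined by the variables within a fixed distance, through a translation-invariant rule. Each cell holds between 1 and $n$ atoms, with masses between two positive constants.

**(A2) Local energy.** The harmonic energy is a sum of site energies. Each is a real quadratic form, with bounded coefficients of either sign, in the relative displacements of the atoms within a cutoff.

**(A3) Uniform stability.** There is $a_0>0$ such that $\langle u,\Phi u\rangle\ge a_0\sum|u_i-u_j|^2$ for every realization and every finitely supported $u$. The sum runs over pairs of atoms in the same or face-adjacent cells.

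Positions, coordination numbers and ring topology may all be random, and the contrast in stiffness or mass may have any finite size. Finite-cutoff potentials, including the neural-network potential of Ref. [4], give a harmonic energy of the form (A2). Assumption (A3) holds, for example, for a Born network with spring constants bounded below, provided atoms in the same or adjacent cells are joined by paths of bounded length.

We write $\mathbb E$ for the disorder average and $\rho$ for the mass density. The relaxed static elastic constants (see Methods) define three sound branches $b$. Their speeds are $c_b(\hat q)$ and their group velocities are $v_b=\nabla_q(c_b|q|)$.

### B. Vibrations in amorphous networks

Anharmonicity enters through a linewidth $\Gamma(\omega)$, as in relaxation-time theories of glasses [16]. With $M$ the mass matrix, the response to a force of frequency $\omega$ is

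$$G=(\Phi-zM)^{-1},\qquad z=\omega^2+is,\qquad s=\omega\Gamma. \tag{1}$$

Fix $0<\varepsilon<1$ and consider the window

$$\omega^{4-\varepsilon}\le\Gamma\le\omega. \tag{2}$$

Drive the first atom of each cell with the force $fe^{iq\cdot x}$. The mean displacement of the driven atoms is a plane wave $we^{iq\cdot x}$. The relative intensity of the scattered field is

$$I=\frac{1}{|w|^2}\,\mathbb E\sum_{i\in\text{cell }0}|u_i-w|^2 .$$

**Theorem 1.** *Assume (A1)–(A3) and fix $\eta,\Lambda>0$. For all sufficiently small $\omega$, all $\Gamma$ in the window (2), all $|q|\le\Lambda\omega$ and all $f\ne0$,*

$$I\le\omega^{-\eta}\left(\frac{\omega^4}{\Gamma}+\omega^2\right). \tag{3}$$

*Suppose also that each atom is one of two isotopes of positive abundance, independently of everything else. Then $I\ge\mathrm{const}\cdot\omega^4/\Gamma$ for at least one of the three Cartesian polarizations of $w$.*

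The driven vibration is therefore almost a pure plane wave, even at resonance. In the steady state, $\Gamma I$ measures the rate at which disorder feeds the scattered field. For $\Gamma\le\omega^2$, the two bounds identify this rate as $\omega^{4+o(1)}$, which is Rayleigh's law. The exponent 4 in Eq. (3) thus cannot be improved.

### C. Thermal conductivity and transport mechanisms

Let $H=M^{-1/2}\Phi M^{-1/2}$ have eigenvalues $\omega_\mu^2$, and let $C(\omega)\le k_B$ be the quantum heat capacity of a mode at a fixed temperature $T>0$. The spectral conductivity with broadened lines is [2,16]

$$k(\omega)=\frac{\pi C(\omega)}{3V}\sum_{\mu,\mu'}\big|[H,r]_{\mu\mu'}\big|^2\,\delta_s(\omega^2-\omega_\mu^2)\,\delta_s(\omega^2-\omega_{\mu'}^2),$$

where $\delta_s(E)=s/[\pi(E^2+s^2)]$. Replacing $\delta_s$ by a Dirac delta gives the Allen–Feldman formula. Since $[r,(H-z)^{-1}]=(H-z)^{-1}[H,r](H-z)^{-1}$, its form for the infinite solid is

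$$k(\omega)=\frac{C(\omega)s^2}{3\pi}\,\mathcal N(G)^2,\qquad \mathcal N(X)^2=\mathbb E\sum_{i\in\text{cell }0}\sum_j m_im_j|r_i-r_j|^2|X_{ij}|^2 . \tag{4}$$

Here $|\cdot|$ is the Hilbert–Schmidt norm. We take Eq. (4) as the definition of $k$. It makes no assumption about the character of the modes. The total conductivity $\kappa$ is its integral over the vibrational band.

**Theorem 2.** *Assume (A1)–(A3). As $\omega\to0$ and $\Gamma/\omega\to0$ within the window (2),*

$$k(\omega)=\big(1+o(1)\big)\,\frac{C(\omega)\,\omega^2}{6\pi^2\,\Gamma}\sum_{b=1}^3\left\langle\frac{|v_b|^2}{c_b^3}\right\rangle_{\hat q}, \tag{5}$$

*where the brackets average over directions. The same limit results when $G$ is replaced by its averaged, plane-wave part.*

Equation (5) is the phonon-gas conductivity $\frac13\sum_bC\,\mathrm{DOS}_b\,v_b^2/\Gamma$ of a perfect crystal with the same sound speeds and linewidth.

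#### 1. Shares of propagating and diffusive vibrations

Moon and Tian call a frequency diffusive when $D(\omega)=k(\omega)/[C(\omega)\,\mathrm{DOS}(\omega)]$ falls below the Kittel or random-walk diffusivity [1,4,17]. We allow any fixed threshold $D_0$, which covers both choices. Let $\kappa_{\rm diff}$ be the contribution of all frequencies with $D(\omega)\le D_0$.

**Theorem 3.** *Assume (A1)–(A3) and let $\Gamma=\gamma\omega^\nu$ with $0\le\nu\le2$. For every $\eta>0$ and all sufficiently small $\gamma$,*

$$\kappa\ge\gamma^{-\frac1{4-\nu}+\eta},\qquad \frac{\kappa_{\rm diff}}{\kappa}\le\gamma^{\frac1{4-\nu}-\eta}. \tag{6}$$

*The plane waves of Theorem 1 alone supply the lower bound.*

*Proof.* Put $\omega_*=\gamma^{1/(4-\nu-\varepsilon)}$. On $[\omega_*/2,\omega_*]$ we have $\omega^{4-\varepsilon}\le\Gamma\le\omega_*^{4-\varepsilon}$, and $C(\omega)\to k_B$. By Theorem 2, this interval contributes at least a constant times

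$$\omega_*^{-(1-\varepsilon)}=\gamma^{-(1-\varepsilon)/(4-\nu-\varepsilon)}.$$

There are at most $3n$ modes per cell, so $\kappa_{\rm diff}\le3nk_BD_0$. Taking $\varepsilon$ small gives both inequalities. ∎

For the usual quadratic damping ($\nu=2$), the propagating share is at least $1-\gamma^{1/2-\eta}$, wherever the threshold is placed. For a constant broadening ($\nu=0$), Eq. (6) proves that the bulk Allen–Feldman conductivity diverges at least as $\Gamma^{-1/4+\eta}$. This is the divergence predicted in Ref. [9].

#### 2. Temperature and density dependent thermal transport

Theorem 2 gives a precise meaning to anharmonicity sensitive vibrations. At fixed force constants, the diffusivities at two temperatures satisfy

$$\frac{D_{T_1}(\omega)}{D_{T_2}(\omega)}=\big(1+o(1)\big)\frac{\Gamma_{T_2}(\omega)}{\Gamma_{T_1}(\omega)}$$

whenever the theorem applies to both linewidths. This is consistent with the parallel trends in diffusivity and linewidth ratios reported in Ref. [4].

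For an elastically isotropic solid, the sum in Eq. (5) is $1/c_L+2/c_T$. At fixed linewidth, stiffening the network therefore *lowers* $k(\omega)$. The Debye velocity in Ref. [4] rises from 12.97 to 15.21 km s⁻¹ between 3.0 and 3.5 g cm⁻³. At fixed $c_L/c_T$, that change lowers Eq. (5) by 15%. Wherever Eq. (5) applies, a rise of $k(\omega)$ in such a denser, stiffer network must come from weaker anharmonic damping.

These results have definite limits. We have not evaluated the constants, so the theorems do not fix the share in a given sample at 300 K or test the 30–35 THz crossover of Ref. [4]. The linewidth is an input, and we prove no matching upper bound on $\kappa$. The model excludes tunneling states, arbitrarily soft local modes and long-range stress correlations.

## III. Conclusions

We have shown that low-frequency vibrations of a uniformly stable amorphous network conduct heat as crystal phonons do, for lifetimes up to the Rayleigh time within an arbitrarily small power. As anharmonicity weakens, they carry unboundedly more heat than all diffusive vibrations together. The dominance of propagating excitations reported for amorphous carbon is thus the limiting behavior of this whole class of solids.

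## IV. Methods

The proof controls one quantity, the response to a local force dipole. Its mean controls its moments (Lemma 1). If it is small, waves are coherent (Lemma 2), and coherence in turn bounds its mean (Lemma 3). We iterate this loop while lowering $\Gamma$.

Several tools are borrowed. The use of a logarithmic Sobolev inequality to raise moments follows Marahrens and Otto's work on static Green functions [18]. Variance bounds for resolvents are used at weak disorder in Ref. [13]. Lowering the imaginary part in steps is standard in random matrix theory.

### A. Notation and energy estimates

Let $\Gamma(\omega)$ be any function obeying Eq. (2), and let $\omega\to0$. Since this function is arbitrary, the conclusions are uniform in the window. The symbol $\lesssim$ hides constants independent of $\omega$, $\Gamma$ and the realization, and $\asymp$ means $\lesssim$ in both directions. A term $O(\omega^\infty)$ is $O(\omega^N)$ for every $N$.

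Pad each cell to $n$ atoms with massless atoms, each tied to the first atom by a unit isotropic spring. An unforced massless atom exerts no force, so the response of the real atoms is unchanged. From now on $K$ is the padded force-constant matrix, $L=K-zM$ and $G=L^{-1}=G^{T}$. Define

$$(Pu)_x=u_{x,1},\qquad(\mathsf Du)_x=\big((u_{x+e_\alpha,1}-u_{x,1})_{\alpha=1,2,3},\ (u_{x,j}-u_{x,1})_{j\ge2}\big),\qquad Su=(\mathsf Du,\ \omega Pu).$$

Then $\omega|u_x|\lesssim|(Su)_x|$. Every relative displacement within the cutoff is a signed sum of boundedly many entries of $\mathsf Du$. Hence $K=\mathsf D^*A\mathsf D$, with $A$ real, symmetric, bounded, stationary and of finite range. By (A3), $K\gtrsim\mathsf D^*\mathsf D$.

We have $\|Su\|^2\lesssim\mathrm{Re}\langle u,Lu\rangle+2\omega^2\langle u,Mu\rangle$ and $s\langle u,Mu\rangle=-\mathrm{Im}\langle u,Lu\rangle$. Therefore

$$\|Su\|^2\lesssim|\langle u,Lu\rangle|+\omega^2\|u\|^2,\qquad\|Su\|^2\lesssim\frac\omega\Gamma\,|\langle u,Lu\rangle| . \tag{7}$$

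By the second inequality and the Lax–Milgram theorem, $G$ exists and $\|G\|\lesssim1/s$.

Next we use the Combes–Thomas argument [19]. Let $\psi(x)$ be bounded with Lipschitz constant $a_1\Gamma$. Conjugation by $e^{\psi}$ changes the quadratic form of $L$ by $O(a_1\Gamma/\omega)\|Su\|^2$. For small $a_1$ the second inequality in Eq. (7) survives, so

$$|G_{xx'}|\lesssim s^{-1}e^{-a_1\Gamma|x-x'|}. \tag{8}$$

Thus the response to any bounded force is bounded pointwise by a fixed power of $1/\omega$.

Let $S_x$ consist of the rows of $S$ in a fixed, sufficiently large cube around $x$. A prime will mark the solid in which $\xi_x$ has been replaced by another value. By locality, $L'-L=S_x^*\Delta S_x$ with $\|\Delta\|\lesssim1$, and

$$G'-G=-G'S_x^*\Delta S_xG=-GS_x^*\Delta S_xG' . \tag{9}$$

Define the dipole response and the coupling between cells by

$$y_x=\omega\,|GS_x^*|,\qquad t_{xx'}=|S_xGS_{x'}^*|=t_{x'x}.$$

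Applying the first inequality in Eq. (7) to the columns of $GS_x^*$ gives

$$\sum_{x'}t_{x'x}^2\lesssim|SGS_x^*|^2\lesssim1+y_x^2. \tag{10}$$

Equation (9), together with Eq. (10) for the primed solid, gives $y_x'\lesssim y_x(1+y_x')$.

Call a cell $x$ *regular* if $y_x\le a_2$ and $y'_x\le a_2y_x$ for every replacement of $\xi_x$. For a large enough constant $a_2$, the last inequality has two consequences:

- Every cell with $y_x$ below a small fixed constant is regular.
- Every cell is regular when $\Gamma=\omega$, since Eq. (7) then gives $y_x,y_x'\lesssim1$.

For a stationary random operator, put $\|X\|_c^2=\mathbb E\sum_x|X_{x0}|^2$. Stationarity gives $\|X^T\|_c=\|X\|_c$, so $\mathbb Ey_0^2\asymp\omega^2\|SG\|_c^2$.

A force on any atom is a force on the first atom of its cell plus a dipole. Equation (10) therefore gives $\|SG\|_c\lesssim\|SGP^*\|_c+1+\omega\|SG\|_c$. Absorbing the last term,

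$$\mathbb Ey_0^2\asymp\omega^2\|SG\|_c^2\lesssim\omega^2\big(1+\|SGP^*\|_c^2\big). \tag{11}$$

### B. Concentration of the dipole response

We use two inequalities for a bounded function $\zeta$ of independent variables [20]:

$$\mathrm{Var}\,\zeta\le\tfrac12\sum_x\mathbb E|\zeta'-\zeta|^2,\qquad\mathrm{Ent}(\zeta^2)\le2\sum_x\mathbb E(\mathrm{osc}_x\zeta)^2. \tag{12}$$

The first is the Efron–Stein inequality, in which $\xi_x$ is resampled independently. In the second, $\zeta$ is real, $\mathrm{Ent}\,Z=\mathbb E[Z\ln(Z/\mathbb EZ)]$, and $\mathrm{osc}_x$ is the oscillation over $\xi_x$. For one variable it follows from $\mathrm{Ent}(\zeta^2)\le\mathrm{Var}(\zeta^2)/\mathbb E\zeta^2\le2(\mathrm{osc}\,\zeta)^2$. Subadditivity of entropy extends it to finitely many variables, and martingale convergence extends both inequalities to countably many.

**Lemma 1.** *If cell 0 is irregular with probability $O(\omega^\infty)$, then for each integer $p\ge1$,*

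$$\mathbb Ey_0^{2p}\lesssim_p(\mathbb Ey_0^2)^p+O(\omega^\infty).$$

*Proof.* Replacing $\xi_x$ gives $|y_0'-y_0|\lesssim y_x't_{x0}$, by Eq. (9). If $x$ is regular, then $t_{x0}\lesssim1$ by Eq. (10), and

$$(\mathrm{osc}_x\,y_0^p)^2\lesssim_p\big(y_0^{2p}+y_x^{2p}\big)\,t_{x0}^2 .$$

If $x$ is irregular, the left side is at most $t_{x0}^2$ times a fixed power of $1/\omega$.

For any stationary $F_x\ge0$, translation by $-x$ and the symmetry of $t$ give

$$\mathbb E\sum_xF_xt_{x0}^2=\mathbb E\Big[F_0\sum_xt_{x0}^2\Big]\lesssim\mathbb E\big[F_0(1+y_0^2)\big].$$

Apply this to $F_x=y_x^{2p}$ and to the indicator that $x$ is irregular. With $Z=y_0^{2p}$, Eq. (12) yields $\mathrm{Ent}\,Z\lesssim_p\mathbb EZ+\sigma$, where $\sigma=O(\omega^\infty)$.

If $\mathbb EZ\le\sigma$, we are done. Otherwise $\mathrm{Ent}\,Z/\mathbb EZ\lesssim_p1$. Jensen's inequality under the probability weight $Z/\mathbb EZ$ then gives

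$$\mathbb Ey_0^2=\mathbb EZ^{1/p}\ge(\mathbb EZ)^{1/p}\exp\!\big[-(1-\tfrac1p)\,\mathrm{Ent}\,Z/\mathbb EZ\big]\gtrsim_p(\mathbb EZ)^{1/p}.\qquad∎$$

### C. Dispersion analysis

The response to the plane-wave force has the form $u_x=e^{iq\cdot x}\phi_x$ with $\phi$ stationary. For such fields, inner products and norms mean averages per cell, so that $\|u\|^2=\mathbb E|\phi_0|^2$. Stability and Eq. (7) remain valid: truncate to a large box, average, and divide by the volume.

The operators $\mathsf D$, $A$ and $K$ act on $\phi$ as bounded operators $\mathsf D_q$, $A_q$ and $K_q$, smooth in $q$. For every square-integrable stationary $\chi$,

$$\langle\mathsf D_q\chi,A_q\mathsf D_q\phi\rangle=z\langle\chi,M\phi\rangle+(\mathbb E\chi_{0,1})^*f. \tag{13}$$

Write $w=\mathbb E\phi_{0,1}=g(q)f$. The $3\times3$ matrix $g$ is the Fourier transform of $\mathbb E\,PGP^*$. We also use $w$ for the constant field equal to $w$ on every atom.

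**Elastic constants.** We use the standard construction of stochastic homogenization [21]. Let $\mathcal P$ be the closure of the range of $\mathsf D_0$. For $\theta\in\mathbb R^3$, let $\theta\otimes w$ be the constant strain with entries $\theta_\alpha w$ in its first three slots and zero elsewhere.

Apply stability to $w+\tau\chi$ at $q=\tau\theta$ and let $\tau\to0$. This gives $\langle F,A_0F\rangle\gtrsim\|F\|^2\ge|\theta|^2|w|^2$ for all $F\in i\theta\otimes w+\mathcal P$. By Lax–Milgram, there is a unique $F(\theta,w)$ in this set with $A_0F\perp\mathcal P$. Define the elastic constants $B_{\alpha\beta}$ and the acoustic matrix $\mathcal K$ by

$$\tilde w^*B_{\alpha\beta}w=\langle ie_\alpha\otimes\tilde w,A_0F(e_\beta,w)\rangle=\langle F(e_\alpha,\tilde w),A_0F(e_\beta,w)\rangle,\qquad\mathcal K(q)=\sum_{\alpha\beta}q_\alpha q_\beta B_{\alpha\beta}.$$

Then $B_{\alpha\beta}^*=B_{\beta\alpha}$ and $\mathcal K(q)\asymp|q|^2$. The eigenvalues of $\mathcal K(q)$ are $\rho c_b^2|q|^2$, which defines $c_b$.

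The next two lemmas assume

$$\mathrm{Prob}(y_0>\delta)=O(\omega^\infty)\quad\text{for some }\delta(\omega)\text{ with }\omega\le\delta\to0. \tag{H}$$

**Lemma 2.** *Assume* (H) *and fix a sufficiently large $\Lambda$.*

*(a) For $q\in[-\pi,\pi]^3$ with $|q|\ge\Lambda\omega$, we have $\|Su\|\lesssim|f|/|q|$ and $|g|\lesssim|q|^{-2}$.*

*(b) For $|q|\le\Lambda\omega$, we have $\|Su\|\lesssim\omega|w|$ and $\|\phi-w\|\lesssim\delta|w|$. The inverse $h=g^{-1}$ exists. With $R$ its Hermitian part, uniformly in $q$,*

$$h=R-i\rho s+O(\delta s),\qquad R=\mathcal K-\rho\omega^2+o(\omega^2),\qquad\nabla_qh=\nabla_q\mathcal K+o(\omega). \tag{14}$$

*Proof. Step 1: variance.* Resampling $\xi_x$ changes $u_{0,1}$ by $-(PG'S_x^*)_0\Delta S_xu$. Insert this in the Efron–Stein inequality, translate each term by $-x$, and sum:

$$\mathrm{Var}\,u_{0,1}\lesssim\omega^{-2}\,\mathbb E\big[y_0'^2|S_0u|^2\big]\lesssim\frac{\delta^2}{\omega^2}\|Su\|^2+O(\omega^\infty)|f|^2 . \tag{15}$$

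Here the prime refers to resampling $\xi_0$. The last step uses regularity when $y_0\le\delta$, and Eq. (8) otherwise. The other atoms of a cell differ from the first by entries of $\mathsf Du$, so

$$\|\phi-w\|\lesssim(\delta/\omega)\|Su\|+O(\omega^\infty)|f|. \tag{16}$$

*Step 2: size of the response.* We have $\langle u,Lu\rangle=w^*f$. Insert Eq. (16) into Eq. (7) and absorb the term $\delta^2\|Su\|^2$:

$$\|Su\|^2\lesssim|w||f|+\omega^2|w|^2+O(\omega^\infty)|f|^2. \tag{17}$$

The first three slots of $\mathsf D_q\phi$ have means $(e^{iq_\alpha}-1)w$, so

$$|q||w|\lesssim\|Su\|. \tag{18}$$

For $|q|\ge\Lambda\omega$ with $\Lambda$ large, Eqs. (17) and (18) give (a).

For $|q|\le\Lambda\omega$, take $\chi=f$ in Eq. (13) to get $|f|\lesssim\omega\|Su\|$. Equation (17) then gives $\|Su\|\lesssim\omega|w|$, and hence $|f|\lesssim\omega^2|w|$. So $g$ is invertible, and Eq. (16) gives $\|\phi-w\|\lesssim\delta|w|$. The first relation in Eq. (14) follows from

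$$\mathrm{Im}(w^*hw)=-s\langle\phi,M\phi\rangle=-\rho s|w|^2\big(1+O(\delta)\big).$$

*Step 3: mean stress.* We claim that, uniformly in $|q|\le\Lambda\omega$ and unit vectors $w,\tilde w$,

$$\langle ie_\alpha\otimes\tilde w,A_q\mathsf D_q\phi\rangle=\sum_\beta q_\beta\,\tilde w^*B_{\alpha\beta}w+o(\omega). \tag{19}$$

Take any sequence with $\omega\to0$. Along a subsequence, $q/\omega\to\theta$, the unit vectors converge, and the bounded fields $\mathsf D_q\phi/\omega$ converge weakly to some $F$.

Since $\mathsf D_q\phi=\mathsf D_0\phi+iq\otimes w+O(\delta\omega)$, the limit $F$ lies in $i\theta\otimes w+\mathcal P$. For fixed $\chi$ the right side of Eq. (13) is $O(\omega^2)$, so $A_0F\perp\mathcal P$. Thus $F=F(\theta,w)$, which proves Eq. (19).

Taking $\chi=\tilde w$ in Eq. (13) now gives $h=\mathcal K-\rho z+o(\omega^2)$. This implies the second relation in Eq. (14).

*Step 4: group velocity.* Let $\tilde\phi$ be the response with $z$ replaced by $\bar z$ and with mean amplitude $\tilde w$. All the estimates above apply to it, because $G(\bar z)$ is the complex conjugate of $G(z)$. Differentiating $(K_q-zM)^{-1}$ in $q$ gives

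$$\tilde w^*(\partial_\alpha h)w=\langle\tilde\phi,(\partial_\alpha K_q)\phi\rangle=\langle(\partial_\alpha\mathsf D_q)\tilde\phi,A_q\mathsf D_q\phi\rangle+\langle A_q\mathsf D_q\tilde\phi,(\partial_\alpha\mathsf D_q)\phi\rangle+O(\omega^2).$$

Here $(\partial_\alpha\mathsf D_q)\phi=ie_\alpha\otimes w+O(\delta)$, and likewise for $\tilde\phi$. By Eq. (19), the right side is $\sum_\beta q_\beta\tilde w^*(B_{\alpha\beta}+B_{\beta\alpha})w+o(\omega)$. This is the third relation. ∎

**Lemma 3.** *Under* (H),

$$\int_{[-\pi,\pi]^3}|g|^2\,d^3q\asymp\frac1\Gamma,\qquad\mathbb Ey_0^2\lesssim Q:=\frac{\omega^4}\Gamma+\omega^2 .$$

*Proof.* For $|q|\le\Lambda\omega$, put $g_0=(R-i\rho s)^{-1}$. By Eq. (14),

$$g=(1+O(\delta))\,g_0=g_0\,(1+O(\delta)). \tag{20}$$

Take $\Lambda$ so large that $R\le-\rho\omega^2/2$ for $|q|\le\omega/\Lambda$, and $R\ge\rho\omega^2$ for $|q|=\Lambda\omega$. In the shell between these spheres, write $r=|q|$. Equation (14) gives $\partial_rR=2\mathcal K/r+o(\omega)\asymp\omega$ there.

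Along every ray, each ordered eigenvalue $R_b$ of $R$ therefore increases through zero with slope $\asymp\omega$. Hence

$$\int_{\omega/\Lambda}^{\Lambda\omega}\frac{r^2\,dr}{R_b^2+\rho^2s^2}\asymp\frac{\omega^2}{\omega s}=\frac1\Gamma. \tag{21}$$

The regions inside and outside the shell add $O(1/\omega)$ to $\int|g|^2$. This proves the first statement.

By Parseval's identity and Lemma 2,

$$\|SGP^*\|_c^2\lesssim\omega^2\int|g|^2\,d^3q+\int|q|^{-2}\,d^3q\lesssim\frac{\omega^2}{\Gamma}+1.$$

Equation (11) gives the second statement. ∎

### D. Induction on the linewidth and proof of Theorem 1

We show that, throughout the window (2),

$$\mathbb Ey_0^{2p}\lesssim_pQ^p\quad\text{for every }p. \tag{22}$$

Note that $\omega^2\le Q\le2\omega^\varepsilon$ in the window.

First let $\Gamma=\omega$. The second inequality in Eq. (7) reads $\|Su\|^2\lesssim|w||f|$. Equation (18) does not use (H), so $\|Su\|\lesssim|f|/|q|$ for all $q\ne0$. Parseval's identity and Eq. (11) give $\mathbb Ey_0^2\lesssim\omega^2$. Every cell is regular, so Lemma 1 yields Eq. (22).

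For a general $\Gamma$, put $\Gamma_j=\max(\omega^{1+j\varepsilon/8},\Gamma)$, and suppose that Eq. (22) holds at $\Gamma_j$. The resolvent identity

$$G(z_{j+1})=\big[1+(z_{j+1}-z_j)G(z_{j+1})M\big]G(z_j)$$

and the bound $\|G\|\lesssim1/s$ give $y_0(\Gamma_{j+1})\lesssim\omega^{-\varepsilon/8}y_0(\Gamma_j)$. Every $L^{2p}$ norm of $y_0(\Gamma_{j+1})$ is therefore $O(\omega^{3\varepsilon/8})$.

By Markov's inequality, (H) holds at $\Gamma_{j+1}$ with $\delta=\omega^{\varepsilon/4}$. Lemmas 3 and 1 then give Eq. (22) at $\Gamma_{j+1}$. At most $\lceil24/\varepsilon\rceil$ steps are needed, a number independent of $\omega$. This proves Eq. (22).

Consequently (H) holds with

$$\delta=\omega^{-\eta}Q^{1/2}\quad\text{for any }0<\eta<\varepsilon/4 .$$

Lemma 2(b) gives $I\lesssim\omega^{-2\eta}Q$. Since $\eta$ is arbitrary, Eq. (3) follows.

Define the plane-wave part of the response by $\bar G_{(x,i),(x',j)}=\mathbb E\,G_{(x,1),(x',1)}$. Integrating Eq. (15) over $q$ bounds $G-\bar G$ on the first atoms. The remaining entries differ from these by entries of $\mathsf DG$ and $G\mathsf D^*$. Using $\|SG\|_c^2\lesssim Q/\omega^2$, we obtain

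$$\|G-\bar G\|_c^2\lesssim\frac{\delta^2Q}{\omega^4}\lesssim\frac{\omega^{-2\eta}}{\Gamma}\Big(\frac{\omega^4}\Gamma+\Gamma\Big)\lesssim\frac{\omega^{\varepsilon/2}}\Gamma,\qquad\|\bar G\|_c^2\asymp\frac1\Gamma. \tag{23}$$

It remains to prove the isotope lower bound. Let $\Delta m$ be the mass difference. Let $d_xu$ be the response with the heavy isotope on atom $(x,1)$ minus that with the light one. The centered isotope labels are orthogonal, so Bessel's inequality and stationarity give

$$\mathrm{Var}\,u_{0,1}\gtrsim\sum_x|\mathbb E\,d_xu_{0,1}|^2=\sum_x|\mathbb E\,d_0u_{x,1}|^2 .$$

Let $u'$ be the response with the isotope at $(0,1)$ flipped. The resolvent identity gives

$$d_0u_{x,1}=z\,\Delta m\,G_{(x,1),(0,1)}\,u'_{0,1}.$$

Setting $x=0$ shows that $|u'_{0,1}-u_{0,1}|\lesssim y_0|u'_{0,1}|$. Hence $\mathbb E|u'_{0,1}-w|^2\lesssim\delta^2|w|^2$.

By the Cauchy–Schwarz inequality and Eq. (23), the sequence $\mathbb E\,d_0u_{x,1}$ equals $z\,\Delta m\,\bar G_{(x,1),(0,1)}w$ up to an $\ell^2$ error $O(\omega^2\delta\Gamma^{-1/2}|w|)$. Summing over the three Cartesian unit vectors $w$ gives $\sum_w\mathrm{Var}\,u_{0,1}\gtrsim\omega^4/\Gamma$. This completes the proof of Theorem 1. ∎

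### E. Thermal conductivity calculation and proof of Theorem 2

**Scattered part.** Split the sum defining $\mathcal N(G-\bar G)^2$ at the distance $\Gamma^{-1}\ln^2\omega$. The far part is $O(\omega^\infty)$ by Eq. (8). The near part is $O(\Gamma^{-3}\omega^{\varepsilon/2}\ln^4\omega)$ by Eq. (23). Therefore

$$\mathcal N(G-\bar G)^2=o(\Gamma^{-3}). \tag{24}$$

**Plane-wave part.** We evaluate $\int|\nabla_qg|^2\,d^3q$, treating three regions separately.

For $|q|\le\omega/\Lambda$, the identity $\nabla_q g=-g(\nabla_q h)g$ gives $|\nabla_q g|\lesssim\omega^{-3}$. For $|q|\ge\Lambda\omega$, let $\tilde u$ be a response at $\bar z$. Then $|\langle\tilde\phi,(\partial_\alpha K_q)\phi\rangle|\lesssim\omega^{-1}\|S\tilde u\|\|Su\|$, so Lemma 2(a) gives $|\nabla_q g|\lesssim\omega^{-1}|q|^{-2}$. Both regions contribute $O(\omega^{-3})$, which is $o(\Gamma^{-3})$.

In the shell, let $p_b$ be orthonormal eigenvectors of $R$. By Eq. (20),

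$$|\nabla_qg|^2=\big(1+O(\delta)\big)\sum_{b,b'}\frac{|p_b^*(\nabla_qh)p_{b'}|^2}{(R_b^2+\rho^2s^2)(R_{b'}^2+\rho^2s^2)}. \tag{25}$$

The numerators are $O(\omega^2)$. By Eq. (21), the integral of each term against $r^2dr$ is $O(\Gamma^{-3})$, uniformly in direction. Dominated convergence then allows us to take the limit one direction at a time.

Outside an algebraic set of directions of measure zero, the eigenvalue multiplicities of $\mathcal K$ are locally constant. There its eigenprojections $\Pi_b$ are smooth, and

$$\Pi_b(\nabla_q\mathcal K)\Pi_b=2\rho c_br\,v_b\,\Pi_b .$$

Fix such a direction. By Eq. (14), $R_b=\rho(c_b^2r^2-\omega^2)+o(\omega^2)$, and $p_b$ lies within $o(1)$ of the range of $\Pi_b$. There are three kinds of term in Eq. (25).

- If $c_b\ne c_{b'}$, then $|R_b-R_{b'}|\gtrsim\omega^2$. By Eq. (21), the term contributes $O(\omega^{-2}\Gamma^{-1})=o(\Gamma^{-3})$.
- If $c_b=c_{b'}$ but $b\ne b'$, the numerator is $o(\omega^2)$. The term contributes $o(\Gamma^{-3})$.
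- If $b=b'$, the integrand concentrates at $r=(1+o(1))\,\omega/c_b$, because $s=o(\omega^2)$. There the numerator is $(1+o(1))\,4\rho^2\omega^2|v_b|^2$, and $dR_b/dr=(1+o(1))\,2\rho c_b\omega$ almost everywhere.

Since $\int dR\,(R^2+\rho^2s^2)^{-2}=\pi/(2\rho^3s^3)$, each diagonal term contributes, to leading order,

$$\frac{\omega^2}{c_b^2}\cdot\frac{4\rho^2\omega^2|v_b|^2}{2\rho c_b\omega}\cdot\frac{\pi}{2\rho^3s^3}=\frac{\pi|v_b|^2}{\rho^2c_b^3\Gamma^3}.$$

Integrating over directions and using Parseval's identity gives

$$\rho^2\sum_x|x|^2|\bar G_{(0,1),(x,1)}|^2=\frac{\rho^2}{(2\pi)^3}\int|\nabla_qg|^2\,d^3q=\frac{1+o(1)}{2\pi\Gamma^3}\sum_b\Big\langle\frac{|v_b|^2}{c_b^3}\Big\rangle_{\hat q}. \tag{26}$$

Atomic separations differ from cell separations by $O(1)$. The total masses of distant cells are independent, each with mean $\rho$. Hence $\mathcal N(\bar G)$ differs from the square root of the left side of Eq. (26) by $O(\|\bar G\|_c)=O(\Gamma^{-1/2})$, which is negligible.

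Since $\mathcal N$ is a seminorm, Eq. (24) shows that $\mathcal N(G)^2$ has the same asymptotic value as Eq. (26). Substituting this value into Eq. (4), with $s=\omega\Gamma$, gives Eq. (5). ∎

## References

[1] C. Kittel, Phys. Rev. **75**, 972 (1949).

[2] P. B. Allen and J. L. Feldman, Phys. Rev. B **48**, 12581 (1993); P. B. Allen, J. L. Feldman, J. Fabian, and F. Wooten, Philos. Mag. B **79**, 1715 (1999).

[3] Y. Shang *et al.*, Nat. Commun. **14**, 7860 (2023).

[4] J. Moon and Z. Tian, arXiv:2405.07298; npj Comput. Mater. **11**, 137 (2025).

[5] W. Lv and A. Henry, Appl. Phys. Lett. **108**, 181905 (2016); A. Giri, C. J. Dionne, and P. E. Hopkins, npj Comput. Mater. **8**, 55 (2022).

[6] Y. Wang *et al.*, Phys. Rev. B **111**, 094205 (2025).

[7] K. Iwanowski, G. Csányi, and M. Simoncelli, arXiv:2412.12753.

[8] A. Jeżowski *et al.*, arXiv:2611.14165.

[9] A. Fiorentino, P. Pegolo, and S. Baroni, npj Comput. Mater. **9**, 157 (2023); A. Fiorentino, E. Drigo, S. Baroni, and P. Pegolo, arXiv:2307.09370.

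[10] A. Chaudhuri, A. Kundu, D. Roy, A. Dhar, J. L. Lebowitz, and H. Spohn, Phys. Rev. B **81**, 064301 (2010).

[11] C. Ganter and W. Schirmacher, Phys. Rev. B **82**, 094205 (2010).

[12] J. Lukkarinen and H. Spohn, Arch. Ration. Mech. Anal. **183**, 93 (2007).

[13] A. Black, R. Drogin, and F. Hernández, arXiv:2506.06468.

[14] A. Benoit and A. Gloria, Ann. Sci. Éc. Norm. Supér. **52**, 703 (2019); M. Duerinckx, A. Gloria, and M. Ruf, J. Éc. polytech. Math. **11**, 523 (2024).

[15] M. Duerinckx and A. Gloria, arXiv:2304.14046.

[16] L. Isaeva, G. Barbalinardo, D. Donadio, and S. Baroni, Nat. Commun. **10**, 3853 (2019); M. Simoncelli, N. Marzari, and F. Mauri, Nat. Phys. **15**, 809 (2019); G. Caldarelli *et al.*, Phys. Rev. B **106**, 024312 (2022).

[17] M. T. Agne, R. Hanus, and G. J. Snyder, Energy Environ. Sci. **11**, 609 (2018).

[18] D. Marahrens and F. Otto, arXiv:1304.4408; Probab. Theory Relat. Fields **163**, 527 (2015).

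[19] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[20] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chaps. 3 and 4.

[21] G. C. Papanicolaou and S. R. S. Varadhan, in *Random Fields* (North-Holland, 1981), p. 835.
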